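# A short proof of Cohen–Lenstra universality for random integral matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wood proved that the cokernel of a random $n\times(n+u)$ matrix with independent, not too concentrated entries has the Cohen–Lenstra distribution in the limit, at any finite set of primes. We give a short, self-contained proof of the full theorem. Modulo a fixed integer, the quotient by the first $n-k$ columns is usually free of rank $k$, and the remaining columns are nearly uniform in it. This reduces the theorem in one step to a uniform $k\times(k+u)$ matrix, where it is a direct count. No moments are used.

## 1. Introduction

The cokernel $\operatorname{cok}M$ of a matrix with $n$ rows over a ring $T$ is the quotient of $T^n$ by the span of the columns. For an abelian group $H$ and a set of primes $P$, let $H_P$ be the product of the Sylow $p$-subgroups of $H$ for $p\in P$.

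Fix $0<\epsilon<1$, an integer $u\ge0$, and a nonempty finite set of primes $P$. Call a random variable $x$ *balanced* if
$$\Pr(x\equiv r \bmod p)\le 1-\epsilon\qquad\text{for all } p\in P \text{ and all } r .$$

**Theorem 1** (Wood [W19, Theorems 1.2 and 1.3, Corollary 3.4]). *For each $n$, let $M_n$ be a random $n\times(n+u)$ matrix with independent balanced entries, either over $\mathbb Z$, or over $\mathbb Z_p$ with $P=\{p\}$. Then $\operatorname{cok}M_n$ is finite with probability tending to $1$, and for every finite abelian group $B$ with $B=B_P$,*
$$\lim_{n\to\infty}\Pr\big((\operatorname{cok}M_n)_P\cong B\big)=\frac1{|B|^u\,|\operatorname{Aut}B|}\prod_{p\in P}\prod_{i\ge1}(1-p^{-i-u}).$$

The entries need not be identically distributed, and their laws may depend on $n$. The limit is the distribution of Cohen and Lenstra [CL].

### Earlier proofs

Friedman and Washington [FW] treated Haar-random square matrices. Universality for singularity and rank over finite fields has a long history; see [CRR, KK]. For cokernels there have been three approaches.

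* **Moments.** Wood [W19] computes the limit of $\mathbb E\,|\operatorname{Sur}(\operatorname{cok}M_n,G)|$ for every finite abelian group $G$, where $\operatorname{Sur}$ denotes the set of surjective homomorphisms. She divides the maps to $G$ into codes and non-codes, stratifies the non-codes by "depth", and balances a count against a probability bound in each stratum. She then applies a separate theorem that these moments determine the limiting law [W17, Theorem 8.3]. Nguyen and Wood [NW] extend the method to sparse matrices. Jung, Lee and Yu [JLY] reach the sharp sparsity threshold by a finer Fourier analysis of the moments. Both extensions also need the theorem that moments determine the law.

* **Column-by-column exposure.** For identically distributed entries, Maples's preprint [M] follows the chain of partial cokernels and compares its transition probabilities with those of the Haar model. It states an exponential rate of convergence. Shen [S] develops an exposure method for symmetric and alternating matrices, building on [FJSS].

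* **Lindeberg replacement.** Lvov [L] proves universality, with an exponential rate, for identically distributed entries in a finite local ring. He replaces the columns one at a time by uniform columns, which avoids the moment problem. His replacement estimate rests on an orthogonal decomposition of measures on modules and on a moment-type inequality. That inequality bounds the total contribution of the surjections $f$ for which $\Pr(fM=0)$ is atypically large.

### What is new

The contribution of this paper is a simpler proof of Theorem 1, through the following reduction. Let $a\ge2$ be an integer whose set of prime divisors is $P$, and put
$$R=\mathbb Z/a\mathbb Z,\qquad q=1-\epsilon,\qquad \rho=e^{-4\epsilon/a^2}.$$
Let $U_k$ be a uniformly random $k\times(k+u)$ matrix over $R$, and let $d_{TV}$ denote total variation distance.

**Proposition 2.** *Let $M$ be an $n\times(n+u)$ matrix over $R$ with independent balanced entries. For all integers $1\le k<n$ and $w\ge1$, the isomorphism classes of the cokernels satisfy*
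$$d_{TV}(\operatorname{cok}M,\ \operatorname{cok}U_k)\ \le\ \frac{|P|}{\epsilon}\,q^k+(an)^wq^{\,n-k}+(k+u)\,a^k\rho^w .$$
*In particular, the distance tends to $0$ as $n\to\infty$ when $k=\lfloor n^{1/3}\rfloor$, as one sees by taking $w=\lfloor n^{1/2}\rfloor$.*

The three terms come from three standard estimates, each proved below in a few lines. They are Odlyzko's subspace bound [O], a union bound over sparse null vectors, and a Fourier estimate of the kind in [W19, Lemma 2.1]. These tools are familiar from rank problems and exposure arguments [KK, M, NW, FJSS, S].

What appears to be new is to condition only once, while the quotient is still free, and to treat all the remaining columns together. This removes the difficult part of each earlier approach.

* The moment and replacement proofs sum over exponentially many maps, so they need nearly sharp probability bounds for each type of map. Here the Fourier sum has only $a^k$ terms, and the crudest bounds suffice.
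* The last columns form a nearly uniform matrix, so there are no transition probabilities between modules to analyse.
* The distribution is obtained directly, so there is no moment problem to solve.

Sections 2 and 3 contain the whole proof. Beyond elementary probability and linear algebra, they use only Smith normal form and Fourier inversion on $R^k$. Section 4 is optional and recovers the rank and moment theorems of [W19]. We do not recover the sparse regime of [NW, JLY] or the general local rings of [L].

## 2. Proof of Proposition 2

Let $\zeta=e^{2\pi i/a}$. If $x\in R$ is balanced and $c\in R$ is nonzero, then
$$\Pr(cx=r)\le q\quad\text{for every } r\in R, \tag{1}$$
$$|\mathbb E\,\zeta^{cx}|\le\rho. \tag{2}$$
For (1), choose a prime $p$ dividing the additive order of $c$. Then $p\in P$, and $cx$ determines $x \bmod p$.

For (2), let $x'$ be an independent copy of $x$. By (1), $cx\ne cx'$ with probability at least $\epsilon$. In that case $\operatorname{Re}\zeta^{cx-cx'}\le\cos(2\pi/a)\le1-8/a^2$. Hence
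$$|\mathbb E\,\zeta^{cx}|^2=\mathbb E\operatorname{Re}\zeta^{cx-cx'}\le1-8\epsilon/a^2\le\rho^2 .$$

Now write $M=(A\mid C)$, where $A$ consists of the first $n-k$ columns and $C$ of the last $k+u$. Call $A$ *good* if

* **(a)** $\operatorname{cok}A\cong R^k$, and
* **(b)** every nonzero row vector $v\in R^n$ with $vA=0$ has more than $w$ nonzero coordinates.

**Step 1: (a) fails with probability at most $|P|q^k/\epsilon$.**

Fix $p\in P$ and a subspace $W\subseteq\mathbb F_p^n$ of dimension $d$. Putting a basis of $W$ in echelon form shows that there are $n-d$ positions at which the coordinate of a vector in $W$ is determined by its earlier coordinates. Revealing a column $X$ of $M$ from top to bottom therefore gives
$$\Pr(X\bmod p\in W)\le q^{\,n-d}. \tag{3}$$
So, given the earlier columns, the $j$th column lies in their span modulo $p$ with probability at most $q^{n-j+1}$. Sum over $j\le n-k$ and $p\in P$. Outside an event of probability at most $|P|q^k/\epsilon$, the matrix $A$ has rank $n-k$ modulo every $p\in P$.

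In that case, all $n-k$ diagonal entries in the Smith normal form of an integer lift of $A$ are prime to $a$. They are units in $R$, so (a) holds.

**Step 2: (b) fails with probability at most $(an)^wq^{n-k}$.**

Fix $v\ne0$, and let $v_i$ be its last nonzero coordinate. For a column $X=(x_1,\dots,x_n)^T$ of $A$, the equation $vX=0$ prescribes $v_ix_i$ in terms of $x_1,\dots,x_{i-1}$. By (1) it holds with probability at most $q$. Thus $\Pr(vA=0)\le q^{n-k}$.

A vector with at most $w$ nonzero coordinates is a sum of $w$ multiples of standard basis vectors, so there are at most $(an)^w$ such vectors. The union bound gives the claim.

**Step 3: given a good $A$, the remaining columns are nearly uniform in $\operatorname{cok}A$.**

Condition on a good value of $A$. This does not change the law of $C$. By (a), there is a $k\times n$ matrix $F$, depending only on $A$, such that $F:R^n\to R^k$ is onto and its kernel is the column span of $A$. Then
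$$\operatorname{cok}M\cong\operatorname{cok}(FC).$$

Let $X$ be a column of $C$, and let $t\in R^k$ be a nonzero row vector. The vector $v=tF$ is nonzero because $F$ is onto, and $vA=0$ because $FA=0$. So (b), (2) and independence give
$$|\mathbb E\,\zeta^{tFX}|=\prod_{i=1}^n|\mathbb E\,\zeta^{v_ix_i}|\le\rho^w .$$
By Fourier inversion, for every $y\in R^k$,
$$\big|\Pr(FX=y)-a^{-k}\big|=\Big|a^{-k}\sum_{t\ne0}\zeta^{-ty}\,\mathbb E\,\zeta^{tFX}\Big|\le\rho^w .$$
Thus each column of $FC$ is within $a^k\rho^w$ of uniform in total variation. The $k+u$ columns are independent, so
$$d_{TV}(FC,U_k)\le(k+u)\,a^k\rho^w .$$

Passing to cokernels cannot increase this distance. Averaging over $A$, and adding the probability that $A$ is not good, proves the proposition. $\square$

## 3. Proof of Theorem 1

Given $B$, take $a=|B|\prod_{p\in P}p$. Then
$$(a/p)B=0\qquad\text{for every }p\in P. \tag{4}$$

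**The uniform matrix.** We compute $\Pr(\operatorname{cok}U_k\cong B)$ by the counting argument of [FW]. There are $|\operatorname{Sur}(R^k,B)|/|\operatorname{Aut}B|$ subgroups $L\subseteq R^k$ with $R^k/L\cong B$. Fix one of them.

The columns of $U_k$ all lie in $L$ with probability $|B|^{-k-u}$. Given this, they are independent and uniform in $L$. They generate $L$ exactly when they span $L/pL$ for each $p\in P$. These events are independent, because $L$ is the product of its Sylow subgroups.

By (4), $L$ contains $(a/p)R^k$, which is the whole kernel of multiplication by $p$ on $R^k$. So multiplication by $p$ on $L$ has a kernel of order $p^k$, and hence $L/pL\cong\mathbb F_p^k$. The chance of spanning this space is the chance that a uniform $k\times(k+u)$ matrix over $\mathbb F_p$ has independent rows, which is $\prod_{i=1}^k(1-p^{-i-u})$. Therefore
$$\Pr(\operatorname{cok}U_k\cong B)=\frac{|\operatorname{Sur}(R^k,B)|}{|B|^k}\cdot\frac1{|B|^u|\operatorname{Aut}B|}\prod_{p\in P}\prod_{i=1}^k(1-p^{-i-u}). \tag{5}$$

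Of the $|B|^k$ homomorphisms $R^k\to B$, a fraction at most $2^{-k}$ land in any given proper subgroup. So the first factor is $1-O_B(2^{-k})$. As $k\to\infty$, (5) tends to the limit claimed in Theorem 1, which we call $\mu(B)$.

**Reduction modulo $a$.** Let $H=\operatorname{cok}M_n$, so that $H/aH=\operatorname{cok}(M_n\bmod a)$. Proposition 2 and (5) give $\Pr(H/aH\cong B)\to\mu(B)$. Moreover,
$$H/aH\cong B\iff H\text{ is finite and }H_P\cong B. \tag{6}$$
To see this, write $H$ as a direct sum of copies of $\mathbb Z$ (or $\mathbb Z_p$) and cyclic groups of prime power order. By (4), each side of (6) rules out infinite summands, and also summands $\mathbb Z/p^j\mathbb Z$ with $p\in P$ and $p^j\nmid a/p$. When there are no such summands, $H$ is finite and $H/aH\cong H_P$.

**Finiteness.** It remains to show that $\Pr(H\text{ is infinite})\to0$. Now let $a$ be any positive integer with set of prime divisors $P$. If $H$ is infinite, then $H/aH$ surjects onto $R$.

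The group $R^k$ has at most $a^k/\varphi(a)$ subgroups with quotient isomorphic to $R$, where $\varphi$ is Euler's function. Each contains all columns of $U_k$ with probability $a^{-k-u}$. So $\operatorname{cok}U_k$ surjects onto $R$ with probability at most $1/\varphi(a)$. By Proposition 2,
$$\limsup_{n\to\infty}\Pr(H\text{ is infinite})\le1/\varphi(a).$$
Letting $a\to\infty$ completes the proof. $\square$

## 4. Complements

Nothing in this section is needed for Theorem 1. Constants may depend on $a,\epsilon,u$ and the group under discussion, but not on $n$ or the laws of the entries.

**Ranks** ([W19, Corollary 3.5]). Take $a=p$ and $B=\mathbb F_p^r$. The count leading to (5) applies with one change: now $L\cong\mathbb F_p^{k-r}$, so the spanning probability is $\prod_{i=r+1}^k(1-p^{-i-u})$. For matrices over $\mathbb F_p$ with independent balanced entries, Proposition 2 then gives
$$\lim_{n\to\infty}\Pr(\operatorname{rank}M=n-r)=\frac{\prod_{i>r}(1-p^{-i-u})}{p^{ru}\,|\mathrm{GL}_r(\mathbb F_p)|}.$$

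**An exponential rate.** Write $|v|$ for the number of nonzero coordinates of $v\in R^n$. For $0<\delta<1$ we have $\sum_v(\delta/a)^{|v|}\le(1+\delta)^n$, so at most $(ea/\delta)^{\delta n}$ vectors satisfy $|v|\le\delta n$. Use this count in Step 2 in place of $(an)^w$, with $w=\lfloor\delta n\rfloor$ and $k=\lfloor\gamma n\rfloor$.

Choose $\delta$ with $\delta\log(ea/\delta)\le\epsilon/4$, and then $0<\gamma\le1/2$ with $\gamma\log a\le2\epsilon\delta/a^2$. All three error terms are then exponentially small, so for some $c>0$,
$$d_{TV}(\operatorname{cok}M,\operatorname{cok}U_{\lfloor\gamma n\rfloor})=O(e^{-cn}). \tag{7}$$
The right side of (5) is $\mu(B)+O(2^{-k})$. By (6), for some $c'>0$,
$$\Pr\big(\operatorname{cok}M_n\text{ is finite and }(\operatorname{cok}M_n)_P\cong B\big)=\mu(B)+O(e^{-c'n}).$$

**Moments** ([W19, Theorem 2.9]). Let $M$ be as in Proposition 2, let $G$ be a finite abelian group with $aG=0$, and put $f(H)=|\operatorname{Sur}(H,G)|$. We show that for some $c''>0$,
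$$\mathbb E f(\operatorname{cok}M)=|G|^{-u}+O(e^{-c''n}).$$

Let $N_p$ count the indices $j\le n$ for which the $j$th column lies in the span of the earlier columns modulo $p$. Then $\operatorname{cok}M$ is generated by $\max_pN_p$ elements, so $f(\operatorname{cok}M)^2\le\sum_{p\in P}|G|^{2N_p}$. Applying (3) one column at a time gives
$$\mathbb E\,|G|^{2N_p}\le\prod_{j=1}^n\big(1+|G|^2q^{\,n-j+1}\big)\le e^{|G|^2/\epsilon}.$$
The same bound holds for $U_k$, with $\epsilon=1/2$.

Let $\nu$ and $\nu'$ be the laws of $\operatorname{cok}M$ and $\operatorname{cok}U_k$, where $k=\lfloor\gamma n\rfloor$. By Cauchy–Schwarz and (7),
$$\sum_H f\,|\nu-\nu'|\le\Big(\sum_H f^2(\nu+\nu')\Big)^{1/2}\Big(\sum_H|\nu-\nu'|\Big)^{1/2}=O(e^{-cn/2}).$$
Finally, $\mathbb E f(\operatorname{cok}U_k)=|\operatorname{Sur}(R^k,G)|\,|G|^{-k-u}=|G|^{-u}+O(2^{-k})$, which proves the claim.

**Dependent entries.** Order the entries column by column, from top to bottom. Theorem 1 remains true under the following weaker hypotheses.

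1. Each entry is balanced conditionally on all earlier entries.
2. For some sequence $k_n\to\infty$, however slowly growing, the entries of the last $k_n+u$ columns are mutually independent, and jointly independent of the other columns.

Indeed, take $k=\min(k_n,\lfloor n^{1/3}\rfloor)$ and $w=\lfloor n^{1/2}\rfloor$. Steps 1 and 2 use only the first hypothesis. Step 3 needs only that $C$ has independent balanced entries and is independent of $A$. The bound of Proposition 2 still tends to $0$, and Section 3 is unchanged.
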